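\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\agr}{agr}

\begin{document}

\title[Superlinear agreement with affine maps]{Superlinear agreement between arbitrary maps and affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every map $\phi:\F_2^n\to\F_2^n$ agrees with some affine map at $cn\log n$ or more points, where $c>0$ is absolute. This improves the interpolation bound $n+1$ by an unbounded factor. More generally, we show that maps $\F_2^n\to\F_2^m$ meeting every affine map in $O(n)$ points exist precisely when $m\geq(1+\Omega(1))n$. We also prove a superlinear lower bound for \emph{subspace evasive sets} of optimal size, valid over every finite field.

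Both proofs collect a linear number of points at each of logarithmically many scales. For maps, the proof also uses the polynomial Fre\u{\i}man--Ruzsa theorem.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{Affine approximation.} How far from affine can a map between vector spaces over $\F_2$ be? If distance is measured by counting the inputs at which two maps differ, the question concerns the following quantities.

\begin{definition}[Agreement]
Let $n,m\geq 1$. For $\phi:\F_2^n\to\F_2^m$, put
\[
\agr(\phi):=\max_{\psi}\#\{x\in\F_2^n:\phi(x)=\psi(x)\},
\]
where $\psi$ ranges over the affine maps $\F_2^n\to\F_2^m$. Write $a(n,m)$ for the minimum of $\agr(\phi)$ over all $\phi$.
\end{definition}

Thus $2^n-a(n,m)$ is the covering radius of the code of affine maps. In cryptography, where $\phi$ is a substitution box and the case $m=n$ is of particular interest, $2^n-\agr(\phi)$ is called the \emph{distance to affine functions} or \emph{vectorial nonlinearity} of $\phi$; see \cite{carlet,lmc,nagy,ryabov}. Bors \cite{bors} studied the same problem for self-maps of arbitrary finite groups.

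Two standard arguments, recalled in Appendix \ref{app-random}, give the following bounds.

\begin{proposition}[Interpolation and counting]\label{easy}
We always have $a(n,m)\geq n+1$. In the other direction,
\[
a(n,n)\leq\Big(\frac12+o(1)\Big)\frac{n^2}{\log n},
\qquad\text{and}\qquad
a(n,m)<\frac{m(n+1)}{m-n}\quad\text{if } m>n.
\]
\end{proposition}

\emph{Remark.} Logarithms are to base $2$ throughout. The letters $c$ and $C$ stand for positive absolute constants, which may change from one occurrence to the next.\medskip

Liu, Mesnager and Chen \cite{lmc} made a conjecture which would imply that $a(n,n)>2^{n/2}$. Nagy \cite{nagy} found counterexamples with $n=8$ and $n=9$, and for large $n$ the conjecture is incompatible with the bound $a(n,n)=O(n^2)$ in \cite{bors}.

Much less is known about lower bounds. Carlet \cite{carlet} investigated the maximum possible distance to affine functions. It is known that $a(n,n)>n+1$ apart from a few small $n$, and finding a better bound was posed as a prize problem at the NSUCRYPTO olympiad in 2021 \cite{nsu}. Ryabov \cite{ryabov} subsequently obtained a refinement. For finite groups $G$, Bors proved an upper bound of order $\log^2|G|$, while his lower bound for the extremal groups is $\log|G|+1$ and comes from interpolation on $\F_2^n$. To our knowledge, no argument has beaten interpolation by more than a constant factor, so that the following has remained open.

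\begin{question}\label{q}
Are there maps $\phi:\F_2^n\to\F_2^n$ with $\agr(\phi)=O(n)$?
\end{question}

\textsc{Evasive sets.} On replacing $\phi$ by its graph, one is led to a related problem in finite geometry.

\begin{definition}[Evasiveness]
A set $S\subseteq\F_q^d$ is \emph{$(k,t)$-evasive} if every affine subspace of dimension $k$ contains at most $t$ points of $S$.
\end{definition}

Pudl\'ak and R\"odl \cite{pr} introduced these sets, with $q=2$ and $k=d/2$, in order to construct bipartite Ramsey graphs. Averaging over parallel subspaces shows that a $(k,t)$-evasive set has at most $tq^{d-k}$ points. Dvir and Lovett \cite{dl} showed that the exponent $d-k$ is attained. We quote their result in the form given by Sudakov and Tomon \cite{st}.

\begin{theorem}[Evasive sets of optimal size]
For $1\leq k\leq d$ there is a number $t(d,k)$ such that, for every $q$, the space $\F_q^d$ contains a $(k,t(d,k))$-evasive set of size at least $q^{d-k}/3$.
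\end{theorem}

Sudakov and Tomon ask how $t(d,k)$ must depend on $d$ and $k$. The lower bound they record is of order $\min(d,2^k)$, which is at most linear in the ambient dimension.\medskip

Our main results show that linear growth is impossible in both problems. The first answers Question \ref{q} in the negative.

\begin{theorem}[Superlinear agreement for maps]\label{main-maps}
For all $m\geq n\geq 1$,
\[
a(n,m)\geq cn\log\frac{n}{m-n+1}.
\]
In particular, every map $\F_2^n\to\F_2^n$ is within Hamming distance $2^n-cn\log n$ of an affine map.
\end{theorem}

\begin{theorem}[Superlinear intersections for sets]\label{main-sets}
Let $q$ be a prime power, let $1\leq k\leq d/2$, and suppose that $S\subseteq\F_q^d$ has at least $q^{d-k}/3$ elements. Then some $k$-dimensional affine subspace contains at least
\[
\frac{d}{64}\log\frac{k}{32\log d}
\]
points of $S$. In particular, $t(d,k)\geq\frac{1}{128}d\log k$ whenever $(32\log d)^2\leq k\leq d/2$.
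\end{theorem}

Theorem \ref{main-maps} determines exactly when interpolation is optimal up to a constant factor.

\begin{corollary}[Threshold for linear agreement]\label{threshold}
For any sequence $m=m(n)$, we have $a(n,m)=O(n)$ if and only if $\liminf_{n\to\infty}m/n>1$.
\end{corollary}

\emph{Remark.} We do not determine the order of $a(n,n)$, which now lies between $n\log n$ and $n^2/\log n$. Proposition \ref{online} shows that constructions of the kind used here cannot give more than $O(n\log n)$. The constant in Theorem \ref{main-maps} is small, and the theorem says nothing new in the dimensions used in ciphers.\medskip

The closest earlier arguments are those of Ben-Aroya and Shinkar \cite{bs} and of Sudakov and Tomon \cite{st}, who obtain a subspace rich in points by finding a single sumset inside $S$. We find a sumset in each of a sequence of quotients, in which the image of $S$ becomes progressively denser, and add up their contributions. Following a set through successive quotients is also familiar from linear hashing \cite{admpt}.

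Theorem \ref{main-sets} does not imply Theorem \ref{main-maps}, because a subspace containing many points of the graph of $\phi$ need not itself be a graph. To overcome this we use the polynomial Fre\u{\i}man--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt}. The standard deduction of the form we need is given in Appendix \ref{app-pfr}.

\section{The case of sets}\label{sec-sets}

Let $S$ be as in Theorem \ref{main-sets}. There is nothing to prove unless $k>32\log d$, in which case $d>64$. We may also assume that $S$ is $(k,d^2)$-evasive, since $d^2$ exceeds the claimed bound. Under these assumptions we have the following lemma.

\begin{lemma}[One scale, for sets]\label{scale-sets}
Let $j$ be an even integer with $4\log d\leq j\leq k/4$, and let $H\leq\F_q^d$ be a linear subspace of dimension $k-j$. Then there is a linear subspace $H'\supseteq H$ of dimension $k-j/2$ such that $|S\cap(H'\setminus H)|\geq d/64$.
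\end{lemma}

To deduce Theorem \ref{main-sets}, let $j_0$ be the largest power of two not exceeding $k/4$, and begin with any subspace of dimension $k-j_0$. Apply the lemma with $j=j_0,j_0/2,\dots$ for as long as $j\geq4\log d$. The number of applications is at least
\[
\log\frac{k/4}{4\log d}-1=\log\frac{k}{32\log d},
\]
and each contributes at least $d/64$ new points of $S$. The last subspace has dimension at most $k$, and the theorem follows.\qed\medskip

\begin{proof}[Proof of Lemma \ref{scale-sets}]
Put $V:=\F_q^d/H$, so that $\dim V=d-k+j\geq d/2+j$. Let $A_0$ be the image of $S$ in $V$. Each coset of $H$ contains at most $d^2$ points of $S$, and $q^j\geq d^4\geq 6d^2$. The density $\alpha_0$ of $A_0$ therefore satisfies
\[
\frac{\alpha_0}{2}\geq\frac{q^{-j}}{6d^2}\geq q^{-2j}.
\]
As $j\leq d/8$, there is an integer $r\geq0$ with
\[
\frac{d}{16j}<2^r\leq\frac{d}{8j}.
\]
Note that $r\leq\log d\leq j/4$.

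We run the proof of Szemer\'edi's cube lemma \cite{szem}. We claim that there are linearly independent $h_1,\dots,h_r\in V$ for which the sets
\[
A_i:=A_{i-1}\cap(A_{i-1}-h_i)
\]
have densities $\alpha_i\geq\alpha_{i-1}^2/2$. Suppose that $h_1,\dots,h_i$ have been chosen, where $0\leq i\leq r$. Then $\alpha_i/2\geq(\alpha_0/2)^{2^i}\geq q^{-d/4}$, and so
\begin{equation}\label{Ai-large}
|A_i|\geq 2q^{-d/4}|V|\geq2q^j.
\end{equation}
In the identity
\[
\sum_{h\in V}|A_i\cap(A_i-h)|=|A_i|^2,
\]
the vectors $h$ in the span of $h_1,\dots,h_i$ contribute at most $q^i|A_i|\leq|A_i|^2/2$. Some $h$ outside this span therefore contributes at least $|A_i|^2/(2|V|)$. If $i<r$ we take it as $h_{i+1}$. This proves the claim.

Set $t:=j/2-r\geq j/4$. By \eqref{Ai-large}, no subspace of dimension at most $j/2$ contains $A_r$. We can thus choose $a_1,\dots,a_t\in A_r$ so that $h_1,\dots,h_r,a_1,\dots,a_t$ are linearly independent. The vectors
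\[
a_l+\omega_1h_1+\dots+\omega_rh_r,\qquad 1\leq l\leq t,\quad\omega\in\{0,1\}^r,
\]
are distinct nonzero elements of $A_0$, and there are $t2^r\geq d/64$ of them. Let $H'$ be the preimage in $\F_q^d$ of the span of the $h_i$ and the $a_l$. Each of the displayed vectors is then the image of a point of $S\cap(H'\setminus H)$.
\end{proof}

\section{The case of maps}\label{sec-maps}

In Section \ref{sec-sets} the new directions came from the pigeonhole principle, and we had no control over them. For Theorem \ref{main-maps} the subspace must remain a graph. We therefore fix the new directions in the domain in advance and choose only their images. This requires us to intersect translates of \emph{different} sets, for many families of sets simultaneously, and for that we need the sets to be Fourier uniform.

For a real function $g$ on $\F_2^l$, write $\widehat g(\xi):=\E_yg(y)(-1)^{\xi\cdot y}$, where $\E$ denotes the average. Recall that
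\[
\|g\|_{U^2}^4:=\E_{y_1,y_2,y_3}\,g(y_1)g(y_2)g(y_3)g(y_1+y_2+y_3)=\sum_\xi|\widehat g(\xi)|^4
\]
defines a translation-invariant norm. For a map $\varphi:\F_2^k\to\F_2^m$, let
\[
\rho(\varphi):=\Prob_{w_1,w_2,w_3}\big(\varphi(w_1)+\varphi(w_2)+\varphi(w_3)=\varphi(w_1+w_2+w_3)\big)
\]
be the proportion of additive quadruples that it respects. Uniformity will come from the following known consequence of \cite{ggmt}, proved in Appendix \ref{app-pfr}.

\begin{proposition}[Polynomial linearity testing]\label{pfr}
There is an absolute constant $C_0\geq1$ such that every $\varphi:\F_2^k\to\F_2^m$ satisfies
\[
\agr(\varphi)\geq(\rho(\varphi)/2)^{C_0}\,2^k.
\]
\end{proposition}

Now fix $\phi:\F_2^n\to\F_2^m$, and put
\[
\kappa:=m-n\geq0,\qquad\theta:=\frac{1}{30C_0}.
\]
Since $\agr(\phi)\geq n+1$, by decreasing $c$ we may suppose that $n/(\kappa+1)$, and hence $n$, exceeds any given absolute constant. The theorem is also immediate if $\agr(\phi)>n^2$. For the rest of the section we therefore assume that
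\begin{equation}\label{standing}
\agr(\phi)\leq n^2,\qquad\frac{n}{\kappa+1}\geq\Big(\frac2\theta\Big)^4,\qquad 2n^2\leq\min\big(2^{\theta n},2^{\sqrt n}\big).
\end{equation}
In particular $\kappa\leq\theta n$.

Identify $\F_2^k$ with the span of the first $k$ standard basis vectors $e_1,\dots,e_k$ of $\F_2^n$. We write points of $\F_2^n$ as $(w,z)$, with $w\in\F_2^k$ and $z\in\F_2^{n-k}$. Given a linear map $L:\F_2^k\to\F_2^m$ and a point $z\in\F_2^{n-k}$, define a function on $\F_2^m$ by
\[
\nu_{L,z}(y):=2^{m-k}\,\#\{w\in\F_2^k:\phi(w,z)=Lw+y\}.
\]
It is nonnegative and has mean $1$. Comparing $\phi$ with the affine map $(w,z')\mapsto Lw+y$ gives
\begin{equation}\label{sup}
\nu_{L,z}(y)\leq2^{m-k}n^2.
\end{equation}
Call $L$ \emph{uniform} if
\[
\|\nu_{L,z}-1\|_{U^2}\leq2^{-2\theta n}\qquad\text{for every } z\in\F_2^{n-k}.
\]
The theorem rests on two lemmas, the second of which is the counterpart of Lemma \ref{scale-sets}.

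\begin{lemma}[A uniform starting point]\label{start}
For each integer $u$ with $0\leq u\leq\theta n$, there is a uniform linear map $L:\F_2^{n-u}\to\F_2^m$.
\end{lemma}

\begin{lemma}[One scale, for maps]\label{scale-maps}
Let $u$ be an even integer with $\max(\sqrt n,\kappa)\leq u\leq\theta n$. Every uniform linear map on $\F_2^{n-u}$ extends to a uniform linear map on $\F_2^{n-u/2}$ which agrees with $\phi$ at $\theta n/8$ or more points of $\F_2^{n-u/2}\setminus\F_2^{n-u}$.
\end{lemma}

Granting these, let $u_0$ be the largest power of two not exceeding $\theta n$, and take a uniform map on $\F_2^{n-u_0}$. Extend it by Lemma \ref{scale-maps} with $u=u_0,u_0/2,\dots$ for as long as $u\geq\max(\sqrt n,\kappa)$. By \eqref{standing}, the number of extensions is at least
\[
\log\frac{\theta n}{\max(\sqrt n,\kappa)}-1\geq\frac12\log\frac{n}{\kappa+1}-\log\frac2\theta\geq\frac14\log\frac n{\kappa+1}.
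\]
The points of agreement produced at different stages are distinct, and later extensions preserve them. Extending the last map linearly to $\F_2^n$ in any way, we obtain
\[
\agr(\phi)\geq\frac{\theta}{32}\,n\log\frac{n}{\kappa+1}.
\]
This is Theorem \ref{main-maps}.\qed\medskip

We still have to prove the two lemmas. For the first we encode $\phi$ by the phases $(-1)^{\xi\cdot\phi(x)}$, which turn additive relations respected by $\phi$ into Gowers norms. Green and Tao \cite{gt} and Lovett \cite{lovett} used this encoding for the $U^3$ norm. We need only the simpler $U^2$ identity.

\begin{proof}[Proof of Lemma \ref{start}]
Put $k:=n-u\geq n/2$. Fix $z\in\F_2^u$ and let $\phi_z(w):=\phi(w,z)$. Then $\agr(\phi_z)\leq\agr(\phi)\leq n^2$, so Proposition \ref{pfr} and \eqref{standing} give
\begin{equation}\label{rho-small}
\rho(\phi_z)\leq2(n^22^{-k})^{1/C_0}\leq2n^22^{-15\theta n}\leq2^{-14\theta n}.
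\end{equation}
For $\xi\in\F_2^m$, define $f_\xi(w):=(-1)^{\xi\cdot\phi_z(w)}$. Orthogonality of characters shows that
\[
\sum_{\xi\in\F_2^m}\|f_\xi\|_{U^2}^4=2^m\rho(\phi_z).
\]
Moreover, for any linear $L:\F_2^k\to\F_2^m$ we have
\[
\widehat{\nu_{L,z}}(\xi)=\E_w(-1)^{\xi\cdot(\phi_z(w)+Lw)}=\widehat{f_\xi}(L^T\xi).
\]

Choose $L$ uniformly at random. For each $\xi\neq0$ the vector $L^T\xi$ is uniformly distributed in $\F_2^k$, and hence
\[
\E_L\|\nu_{L,z}-1\|_{U^2}^4=\sum_{\xi\neq0}\E_L|\widehat{f_\xi}(L^T\xi)|^4=2^{-k}\sum_{\xi\neq0}\|f_\xi\|_{U^2}^4\leq2^{\kappa+u}\rho(\phi_z).
\]
Summing over $z$ and using \eqref{rho-small}, we get
\[
\E_L\sum_{z\in\F_2^u}\|\nu_{L,z}-1\|_{U^2}^4\leq2^{\kappa+2u-14\theta n}\leq2^{-11\theta n}.
\]
By Markov's inequality, the sum is at most $2^{-8\theta n}$ with probability at least $1-2^{-3\theta n}$. Whenever this happens, $L$ is uniform.
\end{proof}

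\emph{Remark.} The polynomial bound in Proposition \ref{pfr} is what makes \eqref{rho-small} exponentially small in $n$. The gain at each scale is proportional to this exponent, so a quasipolynomial bound would not give a superlinear total by this argument.\medskip

For Lemma \ref{scale-maps} we need a second moment estimate.

\begin{lemma}[Random translates meet]\label{meet}
Suppose that $\nu_1,\dots,\nu_s:\F_2^m\to[0,K]$ have mean $1$ and that $\|\nu_i-1\|_{U^2}\leq\eta$ for each $i$. Let $b_1,\dots,b_s$ be independent uniformly random elements of $\F_2^m$. Then, with probability at least $1-sK^s\eta^2$, there is a point $y$ such that $\nu_i(y+b_i)>0$ for all $i$.
\end{lemma}

\begin{proof}
Let $X:=\E_y\prod_i\nu_i(y+b_i)$ and $r_i(h):=\E_y\nu_i(y)\nu_i(y+h)$. By the independence of the $b_i$,
\[
\E X=1,\qquad\E X^2=\E_h\prod_{i=1}^sr_i(h).
\]
We have $0\leq r_i\leq K$. Also $\widehat{r_i}=|\widehat{\nu_i}|^2$, so Parseval's identity gives
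\[
\E_h|r_i(h)-1|\leq\big(\E_h|r_i(h)-1|^2\big)^{1/2}=\|\nu_i-1\|_{U^2}^2\leq\eta^2.
\]
Since $K\geq1$, telescoping the product yields
\[
\operatorname{Var}X=\sum_{i=1}^s\E_h\,r_1(h)\cdots r_{i-1}(h)\big(r_i(h)-1\big)\leq sK^s\eta^2.
\]
By Chebyshev's inequality this also bounds $\Prob(X=0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale-maps}]
Put $k:=n-u$ and let $L:\F_2^k\to\F_2^m$ be uniform. We first observe that \emph{every} linear extension of $L$ is uniform. Indeed, if $L'(w,v)=Lw+Bv$ on $\F_2^k\times\F_2^l$, then
\[
\nu_{L',z'}(y)=\E_{v\in\F_2^l}\,\nu_{L,(v,z')}(y+Bv),
\]
and the claim follows from the triangle inequality and translation invariance of the $U^2$ norm. We are therefore free to choose the extension solely to create agreements.

Set
\[
s:=\lfloor\theta n/u\rfloor,\qquad t:=u/2-s.
\]
Since $u\leq\theta n$, we have $s\geq\theta n/(2u)$. Since $u^2\geq n$, we have $s\leq\theta u\leq u/4$, and so $t\geq u/4$. It follows that
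\begin{equation}\label{st}
\theta n/8\leq st\leq n^2.
\end{equation}
For $1\leq i\leq s$ and $1\leq j\leq t$, let $z_{ij}\in\F_2^u$ be the vector with ones in positions $i$ and $s+j$ and zeros elsewhere. By \eqref{sup} and \eqref{standing}, each function $\nu_{L,z_{ij}}$ is bounded by $2^{\kappa+u}n^2\leq2^{3u}$.

Choose $b_1,\dots,b_s\in\F_2^m$ independently and uniformly at random. For each $j$, apply Lemma \ref{meet} to $\nu_{L,z_{1j}},\dots,\nu_{L,z_{sj}}$, with $K=2^{3u}$ and $\eta=2^{-2\theta n}$. The probability that its conclusion fails for some $j$ is at most
\[
st\,2^{3us}\,2^{-4\theta n}\leq n^22^{-\theta n}\leq\tfrac12.
\]
Hence there are $b_1,\dots,b_s$ and $y_1,\dots,y_t$ such that $\nu_{L,z_{ij}}(y_j+b_i)>0$ for all $i$ and $j$. In other words, there are points $w_{ij}\in\F_2^k$ with
\begin{equation}\label{hits}
\phi(w_{ij},z_{ij})=Lw_{ij}+b_i+y_j.
\end{equation}

Extend $L$ to $\F_2^{k+s+t}=\F_2^{n-u/2}$ by
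\[
L'e_{k+i}:=b_i\quad(1\leq i\leq s),\qquad L'e_{k+s+j}:=y_j\quad(1\leq j\leq t).
\]
Then \eqref{hits} says that $L'$ agrees with $\phi$ at each point $(w_{ij},z_{ij})$. These points lie in $\F_2^{n-u/2}\setminus\F_2^{n-u}$, and they are distinct because the $z_{ij}$ are. The lemma now follows from \eqref{st}.
\end{proof}

\section{Consequences, and a limit of the method}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $\liminf m/n>1$, then $a(n,m)=O(n)$ by Proposition \ref{easy}. Conversely, appending a zero coordinate to a map does not change its agreement, so $a(n,m)$ is nonincreasing in $m$. If $\liminf m/n\leq1$, then $\max(m,n)-n=o(n)$ along a subsequence. Theorem \ref{main-maps} shows that $a(n,m)/n\to\infty$ along that subsequence.
\end{proof}

Bors \cite{bors} also considers approximation by endomorphisms. Here the lower bound $\log|G|$ can be improved in the same way.

\begin{corollary}[Endomorphisms]
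If $G$ is a sufficiently large finite elementary abelian $2$-group, then every function $G\to G$ agrees with an endomorphism at $c\log|G|\log\log|G|$ or more points.
\end{corollary}

\begin{proof}
By Theorem \ref{main-maps}, the function agrees with an affine map $x\mapsto Lx+b$ on a set $T$ of the required order of size. A random linear functional takes the value $1$ at a given nonzero point with probability $1/2$. Some functional $\ell$ therefore takes this value on at least $(|T|-1)/2$ points of $T$, and we may use the endomorphism $x\mapsto Lx+\ell(x)b$.
\end{proof}

The construction in Section \ref{sec-maps} reads $\phi$ one dimension at a time. The initial map and the vectors $b_i$ are chosen at random, and each $y_j$ is chosen using only the values of $\phi$ on $\F_2^{k+s+j}$. Let us call a rule for choosing a linear map $L:\F_2^n\to\F_2^n$ \emph{sequential} if, for every $k$, the vector $Le_k$ depends only on the restriction of $\phi$ to $\F_2^k$ and on randomness independent of $\phi$. The order $n\log n$ cannot be improved by such a rule.

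\begin{proposition}[Sequential rules]\label{online}
Let $\phi:\F_2^n\to\F_2^n$ be uniformly random, and let $L$ be chosen by a sequential rule. Then the expected number of points at which $L$ and $\phi$ agree is at most $n\ln n+O(n)$.
\end{proposition}

\begin{proof}
Fix $1\leq k\leq n$ and put $u:=n-k+1$. Condition on the auxiliary randomness and on the restriction of $\phi$ to $\F_2^{k-1}$. This determines $L$ on $\F_2^{k-1}$. The $2^{k-1}$ vectors $\phi(w+e_k)+Lw$, for $w\in\F_2^{k-1}$, are then independent and uniform. Whatever the value of $Le_k$, the number of agreements in $\F_2^k\setminus\F_2^{k-1}$ is at most the largest multiplicity $M$ among these vectors. For $t\geq1$,
\[
\Prob(M\geq t)\leq2^n\binom{2^{k-1}}{t}2^{-nt}\leq2^{n-ut},
\]
and so $\E M\leq n/u+2$. Now sum over $1\leq u\leq n$, allowing one further agreement at the origin.
\end{proof}

\appendix

\section{Deduction of Proposition \ref{pfr} from the polynomial Fre\u{\i}man--Ruzsa theorem}\label{app-pfr}

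This deduction is standard; compare \cite{sam} and the corollaries in \cite{ggmt}. We use two results about a nonempty set $A\subseteq\F_2^l$.

\begin{itemize}
\item \emph{The Balog--Szemer\'edi--Gowers theorem} \cite[Section 2.5]{tv}. Suppose that $a_1+a_2=a_3+a_4$ has at least $\rho|A|^3$ solutions in $A$, where $0<\rho\leq1$. Then some $A'\subseteq A$ satisfies $|A'|\geq(\rho/2)^C|A|$ and $|A'+A'|\leq(2/\rho)^C|A'|$.
\item \emph{The polynomial Fre\u{\i}man--Ruzsa theorem} \cite{ggmt}. If $|A+A|\leq K|A|$, then $A$ is covered by at most $2K^C$ cosets of a subspace of size at most $|A|$.
\end{itemize}

Let $\Gamma\subseteq\F_2^k\times\F_2^m$ be the graph of $\varphi$, and write $\rho:=\rho(\varphi)$. Then $|\Gamma|=2^k$, and $\Gamma$ has exactly $\rho|\Gamma|^3$ additive quadruples. Applying the two theorems in turn gives a subspace $H$ with $|H|\leq2^k$, one of whose cosets contains at least $\delta2^k$ points of $\Gamma$, where $\delta=(\rho/2)^C$.

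Let $\pi$ be the projection to $\F_2^k$ and put $H_0:=H\cap\ker\pi$. Since $\pi$ is injective on $\Gamma$, we have $|\pi(H)|\geq\delta2^k$, and hence $|H_0|\leq1/\delta$. Write $H=H_0\oplus H_1$. Then $\pi$ is injective on $H_1$, so every coset of $H_1$ lies in the graph of an affine map. Our coset of $H$ is a union of $|H_0|$ cosets of $H_1$, and one of these contains at least $\delta^22^k$ points of $\Gamma$. Thus $\agr(\varphi)\geq\delta^22^k$.\qed

\section{Interpolation and random maps}\label{app-random}

Here we prove Proposition \ref{easy}. An affine map can take any prescribed values at $0,e_1,\dots,e_n$, which gives $a(n,m)\geq n+1$.

The upper bounds come from the usual sphere-covering argument, a version of which appears in \cite{bors}. Choose $\phi:\F_2^n\to\F_2^m$ uniformly at random. There are $2^{m(n+1)}$ affine maps, so for each positive integer $t$,
\[
\Prob(\agr(\phi)\geq t)\leq2^{m(n+1)}\binom{2^n}{t}2^{-mt}\leq\frac{2^{m(n+1)-(m-n)t}}{t!}.
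\]
If the right-hand side is less than $1$, then $a(n,m)\leq t-1$. When $m>n$, this holds for $t=\lceil m(n+1)/(m-n)\rceil\geq2$. When $m=n$, it holds as soon as $\log t!>n(n+1)$. By Stirling's formula, the least such $t$ is $(\frac12+o(1))n^2/\log n$.\qed

\end{document}
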